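\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Sob}{\mathsf H^1}
\newcommand{\Lsqr}{\mathsf L_2}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Fading Neumann obstacles]{Arbitrary Neumann obstacles on manifolds:
a sharp criterion for norm resolvent convergence}
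\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ann\'e and Post proved that Neumann obstacles in a manifold have
asymptotically no effect on the resolvent if they are non-concentrating and
admit uniformly bounded extension operators. We replace these hypotheses by
one local condition which is necessary and sufficient, for arbitrary closed
obstacles in a manifold of bounded geometry. Let $\theta$ be the largest
amount by which the obstacle increases the inverse ground state energy of a
small ball. The norm of the resolvent difference lies between $c\theta$ and
$C\sqrt\theta$, and it is at most $C\theta|\log\theta|$ for obstacles of
volume zero. All three bounds are attained in every dimension. We also
express the exact order through local virtual masses. Finally, for bounded
curvature and dimension at least three, non-overlapping small balls of equal
radius need no separation: they fade exactly when their local volume tends
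to zero.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

Which sets can be cut out of a manifold with almost no effect on the Neumann
Laplacian? The question goes back to Rauch and Taylor~\cite{RT}. Ann\'e and
Post~\cite{AP} gave sufficient conditions for norm convergence of the
resolvents. We give a necessary and sufficient one, with optimal error bounds.

\subsection{Main results}

Let $(X,g)$ be a connected complete Riemannian manifold of dimension $m\ge2$.
We assume \emph{bounded geometry} in the sense of~\cite{AP}: $\Ric\ge-K_0g$,
and the injectivity radius is at least $\iota_0>0$. Constants implied by
$\lesssim$ and $\asymp$ depend only on $m,K_0,\iota_0$, unless stated
otherwise. Let $\Delta\ge0$ be the Laplacian and $R=(\Delta+1)^{-1}$.

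An \emph{obstacle} is any closed set $B\ne X$, and $\Omega=X\setminus B$. The
Neumann Laplacian on $\Omega$ is given by the form $\int_\Omega|d\phi|^2$ on
$\Sob(\Omega)=\{\phi\in\Lsqr(\Omega):|d\phi|\in\Lsqr(\Omega)\}$. Its resolvent
at $-1$ is $R_B$. Let $J\colon\Lsqr(X)\to\Lsqr(\Omega)$ be the restriction, so
that $J^*\phi=\bar\phi$ is the extension by zero. Put
\[
 \delta(B)=\|J^*R_BJ-R\|,\qquad
 \nu(B)=\|\1_BR\|,\qquad
 \kappa(B)=\|\1_BR^{1/2}\|.
\]
A family $(B_\eps)$ is called \emph{fading} if $\delta(B_\eps)\to0$. This is
the generalised norm resolvent convergence of
\cite[Def.~1.1]{AP}\footnote{Numbers of statements in~\cite{AP} refer to the
arXiv version of February 2018.} for the identifications $J,J^*$, with no
additional power of the resolvent. It implies convergence of the spectra and
of spectral projections~\cite{P}.

The number $\kappa$ is the non-concentration constant of~\cite{AP}. By
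\cite[Thm.~4.2]{AP}, a family is fading, with $\delta=\mathrm O(\kappa)$, if
$\kappa(B_\eps)\to0$ and there are uniformly bounded extension operators
$\Sob(X\setminus B_\eps)\to\Sob(X)$. The second hypothesis already excludes a
single small crack. It cannot just be dropped: a small sphere has $\kappa=0$
but creates a new eigenvalue $0$.

Let $Q_r(x)$ denote the open geodesic ball. For a bounded open set $Q$, let
$\Sob_Q$ be the closure in $\Sob(\Omega)$ of the functions vanishing outside a
compact subset of $Q$, and let
\[
 \lambda(Q;B)=\inf_{0\ne\xi\in\Sob_Q}\frac{\|d\xi\|^2}{\|\xi\|^2}\in[0,\infty],
 \qquad \lambda(Q)=\lambda(Q;\emptyset).
\]
This is the ground state energy of $Q\setminus B$, with Dirichlet condition on
$\partial Q$ and Neumann condition on the obstacle. In
Section~\ref{sec:mfd} we fix a radius $r_*=r_*(m,K_0,\iota_0)>0$.

\begin{definition}
The \emph{ground state defect} of $B$ is
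\[
 \theta(B)=\min\Bigl\{\frac12,\ \sup_{x\in X,\ 0<r\le r_*}
 \Bigl(\frac1{\lambda(Q_r(x);B)}-\frac1{\lambda(Q_r(x))}\Bigr)\Bigr\}.
\]
\end{definition}

Some ball misses $B$, so $\theta\ge0$.

\begin{theorem}\label{thm:main}
Every obstacle satisfies
\begin{equation}\label{eq:main}
 \nu+\theta\ \lesssim\ \delta\ \lesssim\ \nu+\theta|\log\theta|
 \qquad\text{and}\qquad \nu\lesssim\sqrt\theta .
\end{equation}
In particular $\theta\lesssim\delta\lesssim\sqrt\theta$, and
\[
 (B_\eps)\text{ is fading}\quad\Longleftrightarrow\quad\theta(B_\eps)\to0 .
\]
The energy forms of $X$ and $\Omega$ are
$\mathrm O(\sqrt{\theta|\log\theta|})$-quasi-unitarily equivalent of order
$1$, and hence of order $2$.
\end{theorem}

Nothing is assumed about the regularity, volume or distribution of $B$, or
about the connectedness of $\Omega$. The criterion is a one-sided bound for
one number per ball, and that number depends only on the part of $B$ in the
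ball. Smallness of the volume is a consequence.

We complement the theorem in three ways.
\begin{enumerate}
\item The bounds cannot be improved. In $\R^m$, for each $m\ge2$, there are
fading families with $\delta\asymp\sqrt\theta$, with $\delta\asymp\theta$, and
with $\delta\asymp\theta|\log\theta|$. The last two have $\nu=0$
(Proposition~\ref{prp:sharp}).
\item The gap of a logarithm in \eqref{eq:main} is closed by finer local data.
For small $\theta$ we have $\delta\asymp\nu+\theta+\mu$, where $\mu$ is formed
from one $m\times m$ matrix per ball of radius comparable to $\sqrt\theta$
(Theorem~\ref{thm:exact}).
\item In \cite[Thm.~4.5]{AP} the obstacles are balls of radius $\eps$ at
distances $\eta\gg\eps$. We treat arbitrary closed subsets of such balls
(Theorem~\ref{thm:sets}). For $m\ge3$ and bounded curvature we also treat
balls with no separation, and find the exact order $\delta\asymp\nu$
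(Theorem~\ref{thm:packing}).
\end{enumerate}
The Dirichlet obstacles of~\cite{AP} are not considered here.

\subsection{Previous works}

Uniform extension operators are the classical route to stability of Neumann
problems~\cite{RT,Ch}. Norm resolvent convergence for periodic holes is proved
in~\cite{DCR}. Apart from~\cite{AP}, the closest quantitative result is due to
Borisov~\cite{Bo}. For separated, uniformly regular cavities in Euclidean
domains he obtains the sharp rate in the energy norm and an improved
$\Lsqr$-estimate. Spectral convergence after removal of a small compact set is
studied in~\cite{BSH}.

Criteria are known for restricted classes of perturbations. Bucur and
Varchon~\cite{BV} treat planar domains whose complements have a bounded number
of components. Arrieta and Carvalho~\cite{ArC} characterise spectral
convergence by the divergence of a mixed eigenvalue, for perturbations
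located near the boundary or outside the limit domain. Marchenko and
Khruslov~\cite{MK} describe strong limits by local energy tensors, under a
strong connectivity hypothesis. The case $\delta=0$ is that of removable sets
for Sobolev functions, which Hedberg~\cite{He} characterised by condenser
capacities. We know of no earlier local criterion for norm resolvent
convergence that covers all Neumann obstacles.

Several tools below are borrowed. Averaging over translates of a ground state
is the device of Lieb~\cite{Li}, which we use in polarised form. Virtual mass
is a classical notion~\cite{SS}, and our local version is related to the
tensors of~\cite{MK}. The square in Proposition~\ref{prp:flux} is the usual
gain from duality, also exploited in~\cite{Bo}. Periodic packings of touching
balls were treated by Zhikov, see~\cite[Ch.~3]{JKO}.

\subsection{Structure of the article}

Section~\ref{sec:tool} reduces $\delta$ to the norm of a flux form, and
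Section~\ref{sec:mfd} collects the geometric facts. The lower bound in
Theorem~\ref{thm:main} is proved in Section~\ref{sec:nec} and the upper bounds
in Section~\ref{sec:suf}. Section~\ref{sec:app} contains applications and
examples. The appendix proves the estimates for ground states.

%----------------------------------------------------------------------
\section{Main tool: the flux through the obstacle}\label{sec:tool}
%----------------------------------------------------------------------

All functions are real. We write $\|\cdot\|_A$ for the norm of $\Lsqr(A)$,
$\|\cdot\|_1$ for the norm of $\Sob(X)$ or $\Sob(\Omega)$, and
$\|u\|_2=\|(\Delta+1)u\|$. Thus $\kappa(A)$ is the best constant in
$\|f\|_A\le\kappa(A)\|f\|_1$, for any measurable set $A$. Note that
$\kappa^2=\|\1_BR\1_B\|\le\nu\le\kappa$. The Bochner formula gives the
elliptic regularity estimate $\|\nabla^2u\|\lesssim\|u\|_2$. Taking $f=|du|$,
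as in \cite[Props.~3.2 and~3.7]{AP}, we get
\begin{equation}\label{eq:du}
 \|du\|_A\lesssim\kappa(A)\|u\|_2\qquad(u\in\dom\Delta).
\end{equation}
This is the only use of bounded geometry in the present section.

\begin{definition}
The \emph{flux form} and its norm are
\[
 \ell(u,\phi)=\int_\Omega\bigl(\la du,d\phi\ra-\phi\,\Delta u\bigr)
 =\int_\Omega\Div(\phi\nabla u),\qquad
 F=\sup\frac{|\ell(u,\phi)|}{\|u\|_2\|\phi\|_1},
\]
where $u\in\dom\Delta$ and $\phi\in\Sob(\Omega)$. If $\phi\in\Sob_Q$, we use
the same notation for functions $u$ given only on $Q$.
\end{definition}

For $\Phi\in\Sob(X)$ the corresponding integral over $X$ vanishes. Hence
\begin{equation}\label{eq:global}
 \ell(u,\Phi)=-\int_B\bigl(\la du,d\Phi\ra-\Phi\,\Delta u\bigr),\qquad
 |\ell(u,\Phi)|\lesssim\kappa\|u\|_2\|\Phi\|_1 .
\end{equation}

\begin{proposition}\label{prp:flux}
Every obstacle satisfies $\delta\asymp\nu+F^2$.
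\end{proposition}

\begin{proof}
Let $Z=J^*R_BJ-R$. Since $\1_BZ=-\1_BR$, we have $\nu\le\delta$. For
$f\in\Lsqr(X)$ put $u=Rf$ and $w=R_BJf-Ju$. Then
$\la w,\phi\ra_1=-\ell(u,\phi)$ for all $\phi\in\Sob(\Omega)$, so
$F=\sup\|w\|_1/\|f\|$. Expanding $\|w\|_1^2$ and using the equations for $u$
and $R_BJf$ gives
\[
 \la Zf,f\ra=\|w\|_1^2+\|du\|_B^2+\|u\|_B^2-2\int_Bfu .
\]
Thus $F^2\le\delta+2\nu\le3\delta$. As $Z$ is self-adjoint, \eqref{eq:du}
also gives $\delta\lesssim F^2+\kappa^2+\nu\le F^2+2\nu$.
\end{proof}

Under the hypotheses of \cite[Thm.~4.2]{AP}, \eqref{eq:global} gives
$F=\mathrm O(\kappa)$. The exact order of $\delta$ in that theorem is
therefore $\nu$.

When $J'=J^*$ and $J^1$ is the restriction, $s$-quasi-unitary equivalence of
order $k$ \cite[Def.~2.1]{AP} means that $\kappa\le s$ and that some bounded
operator $E\colon\Sob(\Omega)\to\Sob(X)$ satisfies
\[
 \|E\phi-\bar\phi\|\le s\|\phi\|_1,\qquad
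 \bigl|\la du,d\phi\ra_\Omega-\la du,dE\phi\ra_X\bigr|\le s\|u\|_k\|\phi\|_1 .
\]

\begin{proposition}\label{prp:que}
Let $E$ be the adjoint of the restriction $\Sob(X)\to\Sob(\Omega)$. Then
\begin{equation}\label{eq:E}
 \|E\phi\|_1\le\|\phi\|_1,\qquad \|E\phi-\bar\phi\|\le F\|\phi\|_1 ,
\end{equation}
and the energy forms are $\max\{\kappa,F\}$-quasi-unitarily equivalent of
order $1$.
\end{proposition}

\begin{proof}
The restriction is a contraction, hence so is $E$. For $u=Rf$ we have
$\la E\phi-\bar\phi,f\ra=\la\phi,Ju\ra_1-\int_\Omega\phi f=\ell(u,\phi)$, which
proves \eqref{eq:E}. For $u\in\Sob(X)$, the definition of $E$ gives
$\la du,d\phi\ra_\Omega-\la du,dE\phi\ra_X=\la u,E\phi-\bar\phi\ra$.
\end{proof}

%----------------------------------------------------------------------
\section{Laplacians on manifolds of bounded geometry}\label{sec:mfd}
%----------------------------------------------------------------------

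\subsection{Harmonic charts and ground states of balls}

Let $\tau>0$ be small, with $\tau^{-1/2}$ an integer. It is subject to finitely
many smallness conditions below, each depending only on $m$.
\emph{The letters $C,c$ denote positive constants depending only on $m$, and
not on $\tau$.}

By the theorem of Anderson and Cheeger~\cite{AC}, there is
$r_0=r_0(m,K_0,\iota_0,\tau)>0$ such that each $Q_{r_0}(x)$ carries harmonic
coordinates $y=(y^1,\dots,y^m)$ with $y(x)=0$ and
\begin{equation}\label{eq:chart}
 (1+\tau)^{-1}(\delta_{ij})\le(g_{ij})\le(1+\tau)(\delta_{ij}),\qquad
 r_0^{1/2}[g_{ij}]_{C^{0,1/2}}\le\tau .
\end{equation}
We decrease $r_0$ so that $r_0\le\min\{\tau,\iota_0\}$ and
$K_0r_0^2\le\tau^2$, and put $r_*=r_0/100$. A chart is used only on
$Q_{20r_*}(x)$, where geodesic and Euclidean distances agree up to a factor
$1+\tau$. In the chart, $\Delta=-g^{ij}\partial_i\partial_j$. Euclidean balls
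are denoted by $D_r(z)$, and $D_r=D_r(0)$.

Fix a maximal set of points $x_\alpha$ at mutual distances at least $r_*$, and
a chart at each of them. The balls $Q_{r_*}(x_\alpha)$ cover $X$, and the
balls $Q_{20r_*}(x_\alpha)$ have bounded overlap. The interior estimate
\cite[Thm.~9.11]{GT} gives, with Sobolev norms taken in the charts,
\begin{equation}\label{eq:H2}
 \sum_\alpha\|u\|^2_{W^{2,2}(Q_{3r_*}(x_\alpha))}\lesssim\|u\|_2^2 .
\end{equation}

Let $\psi_Q\ge0$ be the $\Lsqr$-normalised Dirichlet ground state of the
unperturbed ball $Q$, extended by zero, and let $\lambda_2(Q)$ be the second
eigenvalue. Let $\psi_\circ$ be the ground state of the Euclidean ball $D_1$.
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:ground}
Let $Q=Q_r(x)$ with $r\le2r_*$, and $d_x=d(x,\cdot)$.
\begin{enumerate}
\item $|\Delta d_x|\le C/d_x$ where $0<d_x\le8r_*$.
\item $\psi_Q+r|d\psi_Q|\le Cr^{-m/2}$, and there is
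$\tilde\psi\in\dom\Delta$ with $\tilde\psi=\psi_Q$ on $Q$ and
$\|\tilde\psi\|_2\le Cr^{-2}$.
\item $r^2\lambda(Q)$ and $r^2\lambda_2(Q)$ differ from the first two
eigenvalues of $D_1$ by at most $C\tau$. In any chart centred within distance
$5r_*$ of $x$, the function $r^{m/2}\psi_Q(y(x)+r\,\cdot)$ tends to
$\psi_\circ$ in $C^2_{\mathrm{loc}}(D_1)$ as $\tau\to0$, uniformly in all
other data.
\end{enumerate}
\end{lemma}

\subsection{The non-concentrating property for weights}

\begin{lemma}\label{lem:weight}
For a bounded function $W\ge0$ on $X$ put
\[
 v(r)=\sup_{x\in X}r^{-m}\int_{Q_r(x)}W,\qquad
 S_n=\sum_{r\in\{r_*,\,r_*/2,\,r_*/4,\dots\}}r^{2n}v(r).
\]
Then
\[
 \int Wf^2\lesssim S_1\|f\|_1^2,\qquad
 \int W|du|^2\lesssim S_1\|u\|_2^2,\qquad
 \int Wu^2\lesssim S_2\|u\|_2^2 .
\]
If $v(r)\lesssim\min\{1,\vartheta/r^2\}$ with $0<\vartheta\le1/2$, then
$S_1\lesssim\vartheta|\log\vartheta|$ and $S_2\lesssim\vartheta$.
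\end{lemma}

\begin{proof}
By cut-offs and \eqref{eq:H2}, it is enough to restrict $W$ to one
$Q_{r_*}(x_\alpha)$ and to prove
$\int Wf^2\lesssim S_n\|f\|^2_{W^{n,2}(\R^m)}$ in the chart, for $n=1,2$. Let
$s_j=2^{-j}r_*/4$. Write $f=\sum_{j\ge0}f_j$, where $f_0$ carries the
frequencies of modulus at most $1/s_0$, and $f_j$ those of modulus in
$(1/s_{j-1},1/s_j]$. Then $f_j=K_j*f_j$ with $K_j=s_j^{-m}K(\cdot/s_j)$ for a
fixed even Schwartz function $K$. Hence $f_j^2\le C|K_j|*f_j^2$, and
\[
 \int Wf_j^2\le C\sup(|K_j|*W)\,\|f_j\|^2\le Cv(2s_j)\|f_j\|^2 .
\]
Take square roots, sum over $j$, and apply the Cauchy--Schwarz inequality with
$\sum s_j^{-2n}\|f_j\|^2\lesssim\|f\|_{W^{n,2}}^2$. For the last assertion,
split the sums at $r=\sqrt\vartheta$.
\end{proof}

%----------------------------------------------------------------------
\section{Neumann obstacles without an effect: necessity}\label{sec:nec}
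%----------------------------------------------------------------------

Put $\gamma=F+\kappa$. By Proposition~\ref{prp:flux},
$\gamma^2\lesssim\delta$. We show that ground state energies can decrease only
to second order in $\gamma$.

\begin{proposition}\label{prp:nec}
There is $A=A(m,K_0,\iota_0)$ such that every ball $Q$ of radius $r$ with
$A\gamma\le r\le r_*$ satisfies
\begin{equation}\label{eq:nec}
 \frac1{\lambda(Q;B)}-\frac1{\lambda(Q)}\le Cr^4\sigma\lesssim\gamma^2,
 \qquad\text{where}\quad
 \sigma=\|d\psi_Q\|_B^2+\sup_{\xi\in\Sob_Q}\frac{\ell(\psi_Q,\xi)^2}{\|\xi\|_1^2}.
\end{equation}
Moreover, every obstacle satisfies $\theta\lesssim\gamma^2\lesssim\delta$.
\end{proposition}

\begin{proof}
Write $\psi=\psi_Q$, $\lambda=\lambda(Q)$ and
$T(\xi)=\|d\xi\|_\Omega^2-\lambda\|\xi\|_\Omega^2$. Applying \eqref{eq:du} and
the definition of $F$ to $\tilde\psi$ gives $\sigma\lesssim\gamma^2r^{-4}$.

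We first find a hyperplane on which $T$ is coercive. By
Lemma~\ref{lem:ground}(3) there are $t,c_0\in(0,1)$, depending on $m$, such
that the concentric ball $Q'$ of radius $(1+t)r$ has
$\lambda_2(Q')\ge(1+3c_0)\lambda$. Let $0\le\chi\le1$ equal $1$ on $Q$ and $0$
outside $Q'$, with $|d\chi|\le1/(tr)$. For $\xi\in\Sob_Q$ we have $\bar\xi=0$
outside $Q$, so \eqref{eq:E} yields
\[
 \|\chi E\xi-\bar\xi\|\le F\|\xi\|_1,\qquad
 \|d(\chi E\xi)\|\le\Bigl(1+\frac F{tr}\Bigr)\|\xi\|_1 .
\]
On $\mathcal N=\{\xi\in\Sob_Q:\chi E\xi\perp\psi_{Q'}\}$ it follows that
$\|\xi\|\le(1+C/A)\lambda_2(Q')^{-1/2}\|\xi\|_1$. For large $A$ this gives
$\|\xi\|_1^2\ge(1+2c_0)\lambda\|\xi\|^2$. Since $c_0\lambda\ge1$ for small
$\tau$, we obtain
\begin{equation}\label{eq:gap}
 T(\xi)\ge c_0\lambda\|\xi\|^2
 \quad\text{and}\quad T(\xi)\ge c\|\xi\|_1^2\qquad(\xi\in\mathcal N).
\end{equation}

Next, $\|\psi\|_B\le C\kappa/r\le C/A$ and
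$T(\psi)=\lambda\|\psi\|_B^2-\|d\psi\|_B^2$. For large $A$, therefore,
$\|\psi\|_\Omega\ge1/2$ and $\psi$ violates \eqref{eq:gap}. So
$\psi\notin\mathcal N$, and each $\phi\in\Sob_Q$ can be written as
$\phi=a\psi+\xi$ with $a\in\R$ and $\xi\in\mathcal N$. We have
$T(\psi)\ge-\sigma$ and $T(\psi,\xi)=\ell(\psi,\xi)$. Hence
\[
 T(\phi)\ge-\sigma a^2-2|a|\sqrt\sigma\,\|\xi\|_1+c\|\xi\|_1^2
 \ge-C\sigma a^2+\tfrac c2\|\xi\|_1^2 .
\]
Here $a^2\le C(\|\phi\|^2+r^2\|\xi\|_1^2)$ and $r^2\sigma\lesssim A^{-2}$. For
large $A$ we conclude that $\lambda(Q;B)\ge\lambda-C\sigma\ge\lambda/2$, which
proves \eqref{eq:nec}.

If $A\gamma>r_*$, then $\theta\lesssim\gamma^2$ is trivial. Otherwise, a ball
$Q$ of radius less than $A\gamma$ lies in one of radius $A\gamma$. By domain
monotonicity and \eqref{eq:nec}, it has $1/\lambda(Q;B)\lesssim\gamma^2$.
\end{proof}

%----------------------------------------------------------------------
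\section{Neumann obstacles without an effect: sufficiency}\label{sec:suf}
%----------------------------------------------------------------------

Assume that $\theta\le\tau^4r_*^2$. Fix $\vartheta>0$ with
$\theta\le\vartheta\le\tau^4r_*^2$, and put
\[
 \rho=\sqrt\vartheta/\tau\le\tau r_* .
\]
Our only information on $B$ is that, for balls $Q$ of radius $r\le r_*$,
\begin{equation}\label{eq:hyp}
 \lambda(Q;B)\ge\frac{\lambda(Q)}{1+\vartheta\lambda(Q)}
 \ge\lambda(Q)-\vartheta\lambda(Q)^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:fried}
 \|\xi\|\le Cr\|d\xi\|\qquad(\xi\in\Sob_Q,\ \rho\le r\le r_*).
\end{equation}
We fix a smooth mollifier $k\ge0$ on $\R^m$, supported in $D_{\rho/2}$, with
$\int k=1$ and $k+\rho|\nabla k|\le C\rho^{-m}$.

\subsection{Translations and the density of the obstacle}

\begin{lemma}\label{lem:transl}
Let $\phi\in\Sob(\Omega)$ vanish outside $Q_{3r_*}(x)$, and let
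$\sqrt\tau\rho\le r\le\rho$. In the chart at $x$, with Euclidean norms,
\[
 \|\bar\phi(\cdot+a)-\bar\phi\|
 \le C\bigl(r\|\nabla\phi\|_\Omega+\sqrt\tau\|\phi\|_\Omega\bigr)
 \qquad(|a|\le r).
\]
Consequently,
\begin{equation}\label{eq:moll}
 \|\phi\|_\Omega\le C\bigl(\rho\|\nabla\phi\|_\Omega+\|k*\bar\phi\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=r^{-m/2}\psi_\circ(\cdot/r)$ be the ground state of $D_r$, with
eigenvalue $\lambda$. Let $U$ be the set of $z$ for which $D_r(z)$ meets
$Q_{3r_*}(x)$. For $z\in U$, the ball $D_r(z)$ lies in a geodesic ball of
radius $(1+\tau)r$. Since $\vartheta\le\tau r^2$, \eqref{eq:chart} and
\eqref{eq:hyp} show that the Euclidean form
\[
 T(\xi)=\|\nabla\xi\|_\Omega^2-(1-C_1\tau)\lambda\|\xi\|_\Omega^2
\]
is non-negative on $\Sob_{D_r(z)}$, for a suitable $C_1=C_1(m)$.

Fix $j$ and $\zeta\in C_c^\infty(\R^m)$. Put $h_z=h(\cdot-z)$ and
$\tilde h_z=r^{-1}(y^j-z^j)h_z$. These are Lipschitz functions vanishing
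outside $D_r(z)$, so $h_z\phi$ and $\tilde h_z\zeta$ belong to
$\Sob_{D_r(z)}$. By parity, the integrals of $h\nabla h$, $h\tilde h_0$ and
$\nabla h\cdot\nabla\tilde h_0$ vanish. Moreover
$\int h\nabla\tilde h_0=-\int\tilde h_0\nabla h=e_j/(2r)$. Integrating first
in $z$, we find
\begin{align*}
 \int_U T(h_z\phi)\,dz&=\|\nabla\phi\|_\Omega^2+C_1\tau\lambda\|\phi\|_\Omega^2,\\
 \int_U T(\tilde h_z\zeta)\,dz&\le C\bigl(\|\nabla\zeta\|^2+r^{-2}\|\zeta\|^2\bigr),\\
 \int_U T(h_z\phi,\tilde h_z\zeta)\,dz
 &=\frac1{2r}\int_\Omega(\zeta\,\partial_j\phi-\phi\,\partial_j\zeta).
\end{align*}
Let $N=r\|\nabla\phi\|_\Omega+\sqrt\tau\|\phi\|_\Omega$. The Cauchy--Schwarz
inequality for $T$ gives
\[
 \Bigl|\int\bar\phi\,\partial_j\zeta\Bigr|
 \le CN\bigl(\|\nabla\zeta\|^2+r^{-2}\|\zeta\|^2\bigr)^{1/2}.
\]
By duality, the Fourier transform $\mathcal F\bar\phi$ satisfies
\[
 \int\frac{|p|^2}{|p|^2+r^{-2}}\,|\mathcal F\bar\phi(p)|^2\,dp\le CN^2 .
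\]
For $|a|\le r$ we have $|e^{ia\cdot p}-1|^2\le C|p|^2/(|p|^2+r^{-2})$, and the
first claim follows. For $r=\rho$ it implies
$\|\bar\phi-k*\bar\phi\|\le CN$. Absorbing the term
$C\sqrt\tau\|\phi\|_\Omega$ gives \eqref{eq:moll}.
\end{proof}

\begin{lemma}\label{lem:density}
$\vol(B\cap Q_r(x))\le C\sqrt\tau\,r^m$ for all $x\in X$ and
$\rho\le r\le r_*$.
\end{lemma}

\begin{proof}
By covering, it suffices to treat $r=\rho$. In the chart at $x$, apply
Lemma~\ref{lem:transl} with $r=\sqrt\tau\rho$ to a cut-off equal to $1$ on
$D_{10\rho}$ and $0$ outside $D_{11\rho}$. A difference of indicator functions
has modulus equal to its square, so
\[
 \int_{D_{9\rho}}|\1_\Omega(y+a)-\1_\Omega(y)|\,dy\le C\tau\rho^m
 \qquad(|a|\le\sqrt\tau\rho).
\]
A translation by $|a|\le4\rho$ is composed of $4\tau^{-1/2}$ such steps. For
these $a$, the integral over $D_{2\rho}$ is thus at most $C\sqrt\tau\rho^m$.
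Integration in $a$ gives
$|B\cap D_{2\rho}|\,|\Omega\cap D_{2\rho}|\le C\sqrt\tau\rho^{2m}$. So the
continuous function $b(x)=\vol(B\cap Q_\rho(x))/\vol Q_\rho(x)$ satisfies
$b(1-b)\le C\sqrt\tau$. As $X$ is connected, either $b\le C\sqrt\tau$
everywhere or $1-b\le C\sqrt\tau$ everywhere.

Suppose the latter. For $\phi$ as in Lemma~\ref{lem:transl},
\[
 |k*\bar\phi|^2\le(k*\1_\Omega)(k*\bar\phi^2)\le C\sqrt\tau\;k*\bar\phi^2 .
\]
Then \eqref{eq:moll} gives $\|\phi\|_\Omega\le C\rho\|\nabla\phi\|_\Omega$.
Let $V=\sup_x\vol(\Omega\cap Q_{r_*}(x))<\infty$. Taking for $\phi$ a cut-off
between $Q_{r_*}(x)$ and $Q_{2r_*}(x)$, we get
$V\le C(\rho/r_*)^2V\le C\tau^2V$. Hence $V=0$, which is impossible because
$\Omega$ is open and non-empty.
\end{proof}

\subsection{Volume and virtual mass}

\begin{definition}
Let $Q$ be a ball in a harmonic chart $y$. The \emph{virtual mass} of $B$ in
$Q$ is
\[
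 M_Q(a)=\sup_{0\ne\xi\in\Sob_Q}\frac{\ell(a\cdot y,\xi)^2}{\|d\xi\|^2}
 \qquad(a\in\R^m).
\]
\end{definition}

This is a non-negative quadratic form in $a$, so $M_Q(a)\le|a|^2\tr M_Q$. For
radii at most $r_*$, \eqref{eq:hyp} shows that $\|d\xi\|$ is an equivalent
norm on $\Sob_Q$. The Riesz theorem then provides $\xi\in\Sob_Q$ with
\begin{equation}\label{eq:riesz}
 \ell(a\cdot y,\xi)=\|d\xi\|^2=M_Q(a).
\end{equation}
If balls $Q_i\subset Q$ cover no point more than $n$ times, then testing
$M_Q(a)$ with the sum of the corresponding functions $\xi_i$ gives
\begin{equation}\label{eq:super}
 \sum_iM_{Q_i}(a)\le nM_Q(a).
\end{equation}

An obstacle near the centre of a ball can raise its ground state energy, and
so hide a decrease caused elsewhere. The next proof removes this cancellation
by averaging over the centre.

\begin{proposition}\label{prp:mass}
There is $c_1=c_1(m)>0$ such that, for all $z\in X$,
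\begin{align}
 \vol(B\cap Q_r(z))&\le C\vartheta r^{m-2}&&(\rho\le r\le r_*),\label{eq:vol}\\
 \tr M_{Q_r(z)}&\le C\vartheta r^{m-2}&&(\rho\le r\le c_1r_*).\label{eq:mass}
\end{align}
The second bound holds in every chart centred within distance $2r_*$ of $z$.
\end{proposition}

\begin{proof}
Fix $r\in[\rho,r_*]$ and put $\beta=\vartheta/r^2\le\tau^2$. Let $\psi_x$ and
$\lambda_x$ be the ground state and eigenvalue of $Q_r(x)$; they depend
continuously on $x$. Put
\[
 p_x=|d\psi_x|^2-\lambda_x\psi_x^2,\qquad
 \mathcal E(x)=r^2\Bigl(\vartheta\lambda_x^2-\int_Bp_x\Bigr).
\]
We have $\int_Xp_x=0$ and $|p_x|\le Cr^{-m-2}\1_{Q_r(x)}$.

\emph{Step 1: $\mathcal E$ controls the flux of $\psi_x$.}
By \eqref{eq:hyp}, the form
$T_x(\xi)=\|d\xi\|_\Omega^2-(\lambda_x-\vartheta\lambda_x^2)\|\xi\|_\Omega^2$
satisfies $0\le T_x(\xi)\le\|d\xi\|^2$ on $\Sob_{Q_r(x)}$. Moreover
\[
 0\le r^2T_x(\psi_x)\le\mathcal E(x),\qquad
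 T_x(\psi_x,\xi)=\ell(\psi_x,\xi)+\vartheta\lambda_x^2\la\psi_x,\xi\ra_\Omega .
\]
The Cauchy--Schwarz inequality for $T_x$ and \eqref{eq:fried} give
\begin{equation}\label{eq:step1}
 r^2\ell(\psi_x,\xi)^2\le C(\mathcal E(x)+\beta)\|d\xi\|^2
 \qquad(\xi\in\Sob_{Q_r(x)}).
\end{equation}

\emph{Step 2: $\mathcal E$ controls the virtual mass.}
Let $Q=Q_{c_1r}(z)$. For $j=1,\dots,m$ choose any $x_j$ with
$y(x_j)\in D_{c_1r}(y(z)+re_j/2)$. The vector $\nabla\psi_\circ(-e_j/2)$ is a
positive multiple of $e_j$. Take $c_1$, and then $\tau$, small. By
Lemma~\ref{lem:ground}(3), the $d\psi_{x_j}$ form a coframe on $Q$, and
\[
 dy^i=\sum_jb_{ij}\,d\psi_{x_j},\qquad |b_{ij}|+r|db_{ij}|\le Cr^{m/2+1}.
\]
The divergence form of $\ell$ shows that
$\ell(y^i,\xi)=\sum_j\ell(\psi_{x_j},b_{ij}\xi)$ for $\xi\in\Sob_Q$. By
\eqref{eq:fried} and \eqref{eq:step1},
$\tr M_Q\le Cr^m(\beta+\sum_j\mathcal E(x_j))$. Averaging over the $x_j$ gives
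\begin{equation}\label{eq:step2}
 \tr M_{Q_{c_1r}(z)}\le C\Bigl(\beta r^m+\int_{Q_r(z)}\mathcal E\Bigr).
\end{equation}

\emph{Step 3: the virtual mass controls the volume.}
Let $D=D_{c_1r/2}(y(z))\subset Q$. We use the inequality of Ne\v cas: if
$f\in\Lsqr(D)$ has mean $f_D$, then
\[
 \|f-f_D\|_D\le C\sum_j\sup_{\xi\in C_c^\infty(D)}
 \frac{|\int f\,\partial_j\xi\,dy|}{\|\nabla\xi\|}.
\]
It is the dual form of the solvability of $\Div V=f-f_D$ with
$V\in W^{1,2}_0(D)$ and $\|\nabla V\|\le C\|f-f_D\|$, see
\cite[Thm.~III.3.1]{Ga}. Take $f=\1_B$. By Lemma~\ref{lem:density},
$f_D\le1/2$, so $\|f-f_D\|_D^2\ge|B\cap D|/2$. As $y^j$ is harmonic,
$\ell(y^j,\xi)=-\int_B\la dy^j,d\xi\ra$ for $\xi\in C_c^\infty(D)$. Hence, by
\eqref{eq:chart},
\[
 \Bigl|\int_B\partial_j\xi\,dy\Bigr|
 \le C\bigl(M_Q(e_j)^{1/2}+\tau|B\cap D|^{1/2}\bigr)\|\nabla\xi\|.
\]
Absorbing the term with $\tau$, we get $|B\cap D|\le C\tr M_Q$. Thus
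\begin{equation}\label{eq:step3}
 \vol(B\cap Q_{c_1r/4}(z))\le C\Bigl(\beta r^m+\int_{Q_r(z)}\mathcal E\Bigr).
\end{equation}

\emph{Step 4: averaging over the centre.}
Let $\omega=\exp(-t\,d(x_0,\cdot)/r)$ with $x_0\in X$ and $0<t\le1$. Volume
comparison gives $\vol Q_s(x_0)\le Cs^m\exp(\sqrt m\,\tau s/r)$ for all $s>0$.
So $\int_X\omega\le Ct^{-m}r^m$, provided $\sqrt m\,\tau\le t/2$. Multiply
\eqref{eq:step3} by $r^{-m}\omega(z)$ and integrate over $z\in X$. Since
$\mathcal E\ge0$,
\begin{equation}\label{eq:step4}
 \int_B\omega\le C\beta\int_X\omega+C\int_X\mathcal E\omega ,
\end{equation}
with $C$ independent of $t$.

In the chart at $z$, regard $r^{m+2}p_x(z)$ as a function of $y(x)/r$. By
Lemma~\ref{lem:ground} it is bounded and vanishes outside $D_{1+\tau}$. As
$\tau\to0$, it tends locally uniformly in $D_1$ to
$|\nabla\psi_\circ|^2-\lambda(D_1)\psi_\circ^2$, whose integral is zero.
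Therefore $r^2|\int_Xp_x(z)\,dx|\le o(\tau)$, where $o(\tau)$ denotes a number
depending only on $m$ and $\tau$ and tending to $0$ with $\tau$. Also
$|\omega(x)-\omega(z)|\le2t\omega(z)$ if $d(x,z)\le r$. By Fubini's theorem,
\[
 \int_X\mathcal E\omega\le C\beta\int_X\omega+\bigl(o(\tau)+Ct\bigr)\int_B\omega .
\]
Fix first $t=t(m)$, and then $\tau$, so small that the last term can be
absorbed in \eqref{eq:step4}. We obtain $\int_B\omega\le C\beta r^m$, which
implies \eqref{eq:vol}. In turn \eqref{eq:vol} gives $\mathcal E\le C\beta$,
and \eqref{eq:step2} gives \eqref{eq:mass}.
\end{proof}

\subsection{A substitute for the extension property}

\begin{proposition}\label{prp:ext}
For each $\phi\in\Sob(\Omega)$ there is $\Phi\in\Sob(X)$ with
\[
 \|\Phi\|_1+\rho^{-1}\|\phi-\Phi\|_\Omega\lesssim\|\phi\|_1 .
\]
\end{proposition}

\begin{proof}
By a partition of unity and bounded overlap, it is enough to treat $\phi$
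vanishing outside $Q_{2r_*}(x_\alpha)$, and to find $\Phi$ supported in
$Q_{3r_*}(x_\alpha)$. We use Euclidean norms in this chart. By
Lemma~\ref{lem:density}, $w=k*\1_\Omega\ge1/2$ on $Q_{3r_*}(x_\alpha)$. Put
\[
 \Phi=(k*\bar\phi)/w,\qquad \phi_0=\phi-\Phi|_\Omega .
\]
Then $\Phi$ is smooth, has the required support, and
$\|\Phi\|\le2\|\phi\|_\Omega$. We shall twice use the elementary bound
\[
 \rho^{-m}\iint_{|y-z|<\rho}|\Phi(y)-\Phi(z)|^2\,dy\,dz\le C\rho^2\|\nabla\Phi\|^2 .
\]

First, $(k*\bar\phi_0)(z)=\int_\Omega k(z-y)(\Phi(z)-\Phi(y))\,dy$, so
$\|k*\bar\phi_0\|\le C\rho\|\nabla\Phi\|$. Applying \eqref{eq:moll} to $\phi_0$
gives
\begin{equation}\label{eq:phi0}
 \|\phi_0\|_\Omega\le C\rho\bigl(\|\nabla\phi\|_\Omega+\|\nabla\Phi\|\bigr).
\end{equation}
Second, let $\xi_z(y)=k(z-y)(\phi(y)-\Phi(z))$, an element of
$\Sob_{Q_\rho(z)}$. Differentiating $w\Phi=k*\bar\phi$, we find
\[
 w(z)\,\partial_j\Phi(z)
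 =\int_\Omega k(z-y)\,\partial_j\phi(y)\,dy-\int_\Omega\partial_j\xi_z\,dy .
\]
By \eqref{eq:mass}, $\tr M_{Q_\rho(z)}\le C\tau^2\rho^m$. Together with
\eqref{eq:chart}, this bounds the last integral by
$C\tau\rho^{m/2}\|\nabla\xi_z\|_\Omega$. Writing
$\phi(y)-\Phi(z)=\phi_0(y)+\Phi(y)-\Phi(z)$, we also have
\[
 \rho^m\int\|\nabla\xi_z\|_\Omega^2\,dz
 \le C\bigl(\|\nabla\phi\|_\Omega^2+\rho^{-2}\|\phi_0\|_\Omega^2+\|\nabla\Phi\|^2\bigr).
\]
With \eqref{eq:phi0} we arrive at
$\|\nabla\Phi\|\le C\|\nabla\phi\|_\Omega+C\tau\|\nabla\Phi\|$. Hence
$\|\nabla\Phi\|\le C\|\nabla\phi\|_\Omega$, and \eqref{eq:phi0} completes the
proof.
\end{proof}

\subsection{The exact order and the proof of the criterion}

Choose a maximal set of points $z_i$ at mutual distances at least $\rho/2$.
The cells $Q_i=Q_\rho(z_i)$ have bounded overlap, and the balls
$Q_{\rho/2}(z_i)$ cover $X$. Assign to each cell the chart at some $x_\alpha$
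with $d(z_i,x_\alpha)<r_*$. In this chart let $M_i=M_{Q_i}$, and let
$a_i(u)\in\R^m$ be the mean of $(\partial_1u,\dots,\partial_mu)$ over $Q_i$.
Define
\[
 \mu=\sup_{\|u\|_2=1}\sum_iM_i(a_i(u)).
\]

\begin{theorem}\label{thm:exact}
We have $F\lesssim\kappa+\rho+\sqrt\mu$ and $\sqrt\mu\lesssim F+\rho$. In
particular, if $0<\theta\le\tau^4r_*^2$ and $\vartheta=\theta$, then
\[
 \delta\asymp\nu+\theta+\mu .
\]
\end{theorem}

\begin{proof}
Let $\|u\|_2=1$, $a_i=a_i(u)$ and $\xi_i\in\Sob_{Q_i}$. Apply the Poincar\'e
inequality to $\partial_ju$ on $D_{2\rho}(y(z_i))$, and \eqref{eq:fried} to
$\xi_i$. With \eqref{eq:H2} this gives
\begin{equation}\label{eq:freeze}
 \sum_i|\ell(u,\xi_i)-\ell(a_i\cdot y,\xi_i)|
 \lesssim\rho\Bigl(\sum_i\|d\xi_i\|^2\Bigr)^{1/2}.
\end{equation}
Given $\phi$ with $\|\phi\|_1=1$, take $\Phi$ from Proposition~\ref{prp:ext}.
A partition of unity with gradients at most $C/\rho$ splits $\phi-\Phi$ into
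$\sum\xi_i$, with $\xi_i\in\Sob_{Q_i}$ and $\sum\|d\xi_i\|^2\lesssim1$. Now
\eqref{eq:global}, \eqref{eq:freeze} and the definition of $M_i$ give
$|\ell(u,\phi)|\lesssim\kappa+\rho+\sqrt\mu$.

Conversely, take finitely many cells, choose $\xi_i$ by \eqref{eq:riesz} with
$a=a_i$, and put $S=\sum M_i(a_i)$. Then $\|\sum\xi_i\|_1^2\lesssim S$, and
\eqref{eq:freeze} gives $S\lesssim(F+\rho)\sqrt S$.

The last assertion follows from Propositions~\ref{prp:flux}
and~\ref{prp:nec}, because $\kappa^2\le\nu$ and $\rho^2\asymp\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is contained in Propositions~\ref{prp:flux}
and~\ref{prp:nec}. If $\theta>\tau^4r_*^2$, the other assertions are trivial,
as $\delta,\nu,\kappa\le1$ and $F^2\le3$. Otherwise take $\vartheta$ as above.

By \eqref{eq:vol}, the weight $W=\1_B$ has
$v(r)\lesssim\min\{1,\vartheta/r^2\}$ for all $r\le r_*$. So
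Lemma~\ref{lem:weight} gives
\[
 \nu^2\lesssim\vartheta,\qquad \kappa^2\lesssim\vartheta|\log\vartheta| .
\]
Next take $W=\rho^{-m}\sum_i(\tr M_i)\1_{Q_i}$. Then
$\sum M_i(a_i(u))\le C\int W|du|^2$, and $W\le C$ by \eqref{eq:mass}. For
$\rho\le r\le c_1r_*/3$, the cells meeting $Q_r(x)$ lie in $Q_{3r}(x)$ and are
assigned to boundedly many charts. Applying \eqref{eq:super} and
\eqref{eq:mass} in each of these charts gives
$\int_{Q_r(x)}W\le C\vartheta r^{m-2}$. Radii up to $r_*$ follow by covering.
Again $v(r)\lesssim\min\{1,\vartheta/r^2\}$, and Lemma~\ref{lem:weight} gives
$\mu\lesssim\vartheta|\log\vartheta|$.

By Theorem~\ref{thm:exact}, $F^2\lesssim\vartheta|\log\vartheta|$. Take
$\vartheta=\theta$, or let $\vartheta\to0$ if $\theta=0$, and apply
Propositions~\ref{prp:flux} and~\ref{prp:que}.
\end{proof}

\begin{remark}
The dependence on the injectivity radius cannot be removed. Let $X$ be the
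product of $\R$ with a circle of length $2h$, and let $B$ be the product of
$\R$ with a half circle. A ball of radius $r$ lies in a slab of half-width $r$
and, if $r>h$, contains one of half-width $\sqrt{r^2-h^2}$. Hence
$\theta\le4h^2/\pi^2$ for any choice of $r_*$, whereas
$\delta\ge\nu\ge1/\sqrt2$.
\end{remark}

%----------------------------------------------------------------------
\section{Many small obstacles}\label{sec:app}
%----------------------------------------------------------------------

As in~\cite{AP}, a set $I\subset X$ is $\eta$-separated if its points have
mutual distances at least $2\eta$. Let $I\ne\emptyset$ be $\eps$-separated,
with $5\eps\le r_*$, and put
\[
 B^+=\bigcup_{p\in I}\overline{Q_\eps(p)},\qquad N=\bigcup_{p\in I}Q_{4\eps}(p).
\]
A bump function in one of the balls shows that $\eps\lesssim\kappa(B^+)$.

\begin{lemma}\label{lem:small}
Let $B\subset B^+$ be closed. Suppose that for each $\phi\in\Sob(\Omega)$
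there is $\Phi\in\Sob(X)$, equal to $\phi$ outside $N$, with
$\|\Phi\|_1\lesssim\|\phi\|_1$ and $\|\phi-\Phi\|_\Omega\le s\|\phi\|_1$. Then
$F\lesssim s+\kappa(B^+)$.
\end{lemma}

\begin{proof}
The Poincar\'e inequality gives
$\|f\|_{Q_{4\eps}(p)}\le C\|f\|_{Q_\eps(p)}+C\eps\|df\|_{Q_{5\eps}(p)}$. By
bounded overlap, $\kappa(N)\lesssim\kappa(B^+)+\eps\lesssim\kappa(B^+)$. Now
use \eqref{eq:global} for $\ell(u,\Phi)$, and \eqref{eq:du} in
$|\ell(u,\phi-\Phi)|\lesssim(\|du\|_N+s\|\Delta u\|)\|\phi\|_1$.
\end{proof}

\subsection{Application: separated obstacles of arbitrary shape}

\begin{theorem}\label{thm:sets}
Let $I$ be $\eta$-separated with $5\eps\le\eta\le r_*$, let $B\subset B^+$ be
any closed set, and let $\Lambda=\inf_{p\in I}\lambda(Q_{4\eps}(p);B)$. Then
\begin{equation}\label{eq:sets}
 \theta\lesssim(F+\kappa)^2\lesssim\Lambda^{-1}+(\eps/\eta)^m+\eps^2L_\eps ,
\end{equation}
where $L_\eps=|\log\eps|$ if $m=2$ and $L_\eps=1$ otherwise. A family of such
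obstacles with $\eps/\eta\to0$ is fading if and only if $\Lambda\to\infty$.
\end{theorem}

\begin{proof}
In the chart at $p$, let $c_p$ be the mean of $\phi$ over
$D_{3\eps}\setminus D_{2\eps}$, and let $\chi_p$ be a cut-off between these two
balls. Put $\Phi=\phi-\sum_p\chi_p(\phi-c_p)$, extended by $c_p$ to all of
$D_{2\eps}$. By the Poincar\'e inequality on the annuli,
$\|\Phi\|_1\lesssim\|\phi\|_1$. As
$\chi_p(\phi-c_p)\in\Sob_{Q_{4\eps}(p)}$, Lemma~\ref{lem:small} applies with
$s=C\Lambda^{-1/2}$. The weight $\1_{B^+}$ has
$v(r)\lesssim\min\{1,(\eps/\eta)^m+(\eps/r)^m\}$, so Lemma~\ref{lem:weight}
gives $\kappa(B^+)^2\lesssim(\eps/\eta)^m+\eps^2L_\eps$. With
Proposition~\ref{prp:nec} this proves \eqref{eq:sets}. Conversely,
$\Lambda^{-1}\le\theta+C\eps^2$ whenever $\theta<1/2$. The last assertion now
follows from Theorem~\ref{thm:main}.
\end{proof}

For $B=B^+$ we have $\Lambda\gtrsim\eps^{-2}$. Indeed, by
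Lemma~\ref{lem:ground}(1) the volume density in polar coordinates changes by a
bounded factor along each radial segment $\eps<d_p<4\eps$, and the
one-dimensional Poincar\'e inequality applies. For $m\ge3$ the rate
$\eps/\eta$ in \cite[Thm.~4.5]{AP} thus becomes $(\eps/\eta)^{m/2}+\eps$, the
rate found in~\cite{Bo} for Euclidean domains.

\subsection{Application: many small balls without separation}

We now allow the balls to touch. Then there need not be any extension
operator. Within distance $s$ of a contact point in $\R^m$, the set $\Omega$
has volume of order $s^{m+1}$, and cut-offs violate the Sobolev inequality.

\begin{theorem}\label{thm:packing}
Let $m\ge3$ and assume in addition that the sectional curvature is bounded;
constants may depend on this bound. If $\eps$ is small and $I$ is
$\eps$-separated, then $B=B^+$ satisfies
\[
 F\lesssim\kappa\qquad\text{and}\qquad\delta\asymp\nu .
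\]
A family of such obstacles is fading if and only if
$\sup_x\vol(B\cap Q_{r_*}(x))\to0$.
\end{theorem}

\begin{proof}
Rescale so that $\eps=1$, and fix $p\in I$. Under the curvature bound there are
harmonic coordinates at $p$ in which the rescaled metric is $C^1$-close to the
Euclidean one on $D_{10}$~\cite{JK}. By Hessian comparison, $d_q^2$ is
$C^2$-close to $|y-y(q)|^2$ there, for all $q\in D_{10}$. The errors tend to
zero with the original $\eps$.

Let $A_p=\{1<d_p<1+t\}$, with coordinates $(s,\omega)=(d_p,y/|y|)$. Call
$q\in I\setminus\{p\}$ a neighbour if $d(p,q)\le2+t$; no other ball meets
$A_p$. Euclidean geometry lets us fix $t=t(m)$ so small that:
\begin{itemize}
\item the directions $\omega_q$ of the neighbours are at least $50^\circ$
apart;
\item points of $A_p\cap Q_{1+t}(q)$ have directions within $1^\circ$ of
$\omega_q$;
\item for each $s$, the function $\omega\mapsto d_q^2(s,\omega)$ is convex on
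the $10^\circ$-cap about $\omega_q$.
\end{itemize}
So each neighbour removes from each level $s$ a convex, possibly empty, subset
of a $1^\circ$-cap.

Let $\Sigma$ be the unit sphere without the $10^\circ$-caps. As $m\ge3$, it is
connected. The possible configurations of caps form a compact family, so
$(1,1+t)\times\Sigma$ has a uniform Poincar\'e constant. Let $c_p$ be the mean
of $\phi$ over this set. On each level and for each cap, use polar coordinates
on the sphere about a point of the removed set, or about $\omega_q$ if that
set is empty. A meridian does not return to the removed set before $20^\circ$,
its part between $11^\circ$ and $20^\circ$ lies in $\Sigma$, and the polar
density increases along it. Integrating outwards along the meridians therefore
bounds the norm of $\phi-c_p$ on the rest of the cap by its norm on $\Sigma$
and the norm of the angular derivative. After integration in $s$,
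\begin{equation}\label{eq:shell}
 \|\phi-c_p\|_{A_p\cap\Omega}\le C\|d\phi\|_{A_p\cap\Omega}.
\end{equation}
If $0<d(p,q)\le2+t/2$, take a point with $d_p=d_q=1+t/2$. The ball of radius
$t/4$ about it lies in $A_p\cap A_q$, and by the first two properties it lies
in $\Omega$. Hence
\begin{equation}\label{eq:means}
 |c_p-c_q|\le C\|d\phi\|_{(A_p\cup A_q)\cap\Omega}.
\end{equation}

Take a partition of unity $\chi_0+\sum_p\chi_p=1$ with bounded gradients, where
$\chi_0=0$ near $B$ and $\chi_p$ is supported in $Q_{1+t/4}(p)$. Put
$\Phi=\chi_0\phi+\sum\chi_pc_p$. Then $\phi-\Phi=\sum\chi_p(\phi-c_p)$ on
$\Omega$, and $\Phi-c_p=\sum_q\chi_q(c_q-c_p)$ on $Q_1(p)$. By
\eqref{eq:shell} and \eqref{eq:means}, after undoing the scaling,
Lemma~\ref{lem:small} applies with $s=C\eps$. So $F\lesssim\kappa$, and
Proposition~\ref{prp:flux} gives $\delta\asymp\nu$.

Finally let $V=\sup_x\vol(B\cap Q_{r_*}(x))$. Cut-offs show that
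$V\lesssim\kappa^2\le\nu$. Conversely $\1_B$ has
$v(r)\lesssim\min\{1,Vr^{-m}\}$, so $V\to0$ implies $\nu\to0$ by
Lemma~\ref{lem:weight}.
\end{proof}

The theorem fails for $m=2$: three mutually touching discs enclose a component
of $\Omega$, so that $\theta=1/2$.

\subsection{Optimality of the bounds}

\begin{proposition}\label{prp:sharp}
For every $m\ge2$ there are fading families in $\R^m$ with $\theta>0$ and,
respectively,
\[
 \text{\rm(1) }\ \delta\asymp\nu\asymp\sqrt\theta;\qquad
 \text{\rm(2) }\ \nu=0,\ \delta\asymp\theta;\qquad
 \text{\rm(3) }\ \nu=0,\ \delta\asymp\theta|\log\theta| .
\]
\end{proposition}

\begin{proof}
We use Cartesian coordinates. In (1) and (2) let $\eta=\eps^{1-1/m}$ and
$I=2\eta\mathbb Z^m$, so that $(\eps/\eta)^m=\eps$.

(1) Let $B=B^+$. Then $\theta\lesssim\eps$ by \eqref{eq:sets}, while a fixed
test function gives $\nu\gtrsim\sqrt\eps$. Now apply \eqref{eq:main}.

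(2) Let $B$ consist of the flat discs $p+\{y^m=0,\ |y|\le\eps\}$, $p\in I$. The
Poincar\'e inequality on lines parallel to $e_1$ gives
$\Lambda\gtrsim\eps^{-2}$. So $\theta\lesssim\delta\asymp F^2\lesssim\eps$ by
\eqref{eq:sets}. By scaling, $M_{Q_{2\eps}(p)}(e_m)=c\eps^m$, and a test
function with a positive jump across the disc shows that $c>0$. Then
\eqref{eq:super} and \eqref{eq:mass} with $r=c_1r_*$ give
$\eps\lesssim\theta$.

(3) Let $B=\{|y^1|\le\eps,\ y^2=0\}$, and let $[\phi]$ be the jump of $\phi$
across $B$. Integration by parts, and the trace and Poincar\'e inequalities on
two-dimensional slit discs of radius $2\eps$, give
\[
 |\ell(u,\phi)|=\Bigl|\int_B[\phi]\,\partial_2u\,dS\Bigr|,\qquad
 \int_B[\phi]^2\,dS\le C\eps\|d\phi\|^2 .
\]
By the trace theorem for $\partial_2u$, $\gamma=F\lesssim\sqrt\eps$. So there
is $\eps_0>0$ such that \eqref{eq:nec} applies with $r=r_*$ when
$\eps\le\eps_0$. As $d\psi_Q$ is bounded, $\sigma\lesssim\eps^2$, and hence
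$1/\lambda(Q;B)-1/\lambda(Q)\lesssim\eps^2$. By dilation, the same bound holds
for all radii $r\ge r_*\eps/\eps_0$. For smaller radii, lines parallel to $e_1$
give $1/\lambda(Q;B)\le Cr^2\lesssim\eps^2$. Thus $\theta\lesssim\eps^2$.

Let $y'=(y^1,y^2)$, let $\chi\ge0$ be a fixed smooth cut-off equal to $1$ on
$D_1$, and put
\[
 u=\chi\,y^2\log(\eps^2+|y'|^2),\qquad
 \phi=\chi\,(1-|y'|/\eps)_+\1_{\{y^2>0\}} ,
\]
where $y^2$ is the second coordinate. The second derivatives of $u$ are
$\mathrm O(1/(\eps+|y'|))$, so $\|u\|_2^2\lesssim|\log\eps|$. Also
$\|\phi\|_1\lesssim1$ and $|\ell(u,\phi)|\gtrsim\eps|\log\eps|$. Therefore
$\delta\gtrsim F^2\gtrsim\eps^2|\log\eps|\gtrsim\theta|\log\theta|$. The
reverse inequality is \eqref{eq:main}.
\end{proof}

\appendix
%----------------------------------------------------------------------
\section{Estimates for ground states on geodesic balls}
%----------------------------------------------------------------------

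\begin{proof}[Proof of Lemma~\ref{lem:ground}]
(1) We argue as in~\cite{AC}. Laplace comparison gives
$\Div\nabla d_x\le C/d_x$. Given $z$ with $d_x(z)=s$, prolong the geodesic from
$x$ through $z$ to a point $x'$ with $d(x,x')=2s<\iota_0$. Then $d_x+d_{x'}$
has a minimum at $z$, so
$\Div\nabla d_x(z)\ge-\Div\nabla d_{x'}(z)\ge-C/s$.

(2) Rescale so that $r=1$, and work in the chart at $x$. Let $p=2m$. By (1) and
the interior estimate \cite[Thm.~9.11]{GT}, $d_x$ is bounded in $W^{2,p}$, and
hence in $C^{1,1/2}$, on $\{1/2<d_x<2\}$. Also $|dd_x|=1$. Near each point of
$\partial Q$, after a rotation, $z=(y^1,\dots,y^{m-1},d_x)$ is therefore a
coordinate system on a neighbourhood of uniform size. In particular $Q$ is a
Lipschitz domain with uniform constants. In these coordinates $\partial Q$ is
flat, and
\[
 -\Delta=\la dz^i,dz^j\ra\,\partial_{z^i}\partial_{z^j}-(\Delta d_x)\,\partial_{z^m}.
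\]
The leading coefficients are uniformly H\"older continuous and the last one is
bounded. We have $\psi_Q\le C$ by \cite[Thm.~8.15]{GT}. The boundary estimate
\cite[Thm.~9.13]{GT} then bounds $\psi_Q$ in $W^{2,p}$, and so in $C^1$, with
respect to $z$. Since $z$ is bounded in $W^{2,p}\cap C^1$, the chain rule gives
the same bounds with respect to $y$. Together with the interior estimate,
$\|\psi_Q\|_{W^{2,p}(Q)}+\sup|d\psi_Q|\le C$. Stein's extension operator for
Lipschitz domains \cite[Ch.~VI, Thm.~5]{St} and a cut-off give an extension
$\tilde\psi$, supported in $D_2$ and bounded in $W^{2,2}$. As
$\Delta=-g^{ij}\partial_i\partial_j$, undoing the scaling proves (2).

(3) Rescale and translate so that $r=1$ and $y(x)=0$. Then
$D_{1-\tau}\subset Q\subset D_{1+\tau}$, and the eigenvalue bounds follow from
\eqref{eq:chart} and the min-max principle. Consider any sequence of data with
$\tau\to0$. The functions $\psi_Q$ are bounded in $W^{1,2}_0(D_2)$. Every
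$\Lsqr$-limit point is non-negative, normalised, supported in
$\overline{D_1}$, and has energy at most $\lambda(D_1)$. It therefore equals
$\psi_\circ$. The interior Schauder estimates \cite[Thm.~6.2]{GT} bound the
sequence in $C^{2,1/2}_{\mathrm{loc}}(D_1)$, so it converges in
$C^2_{\mathrm{loc}}(D_1)$. The sequence was arbitrary, so the convergence is
uniform.
\end{proof}

\end{document}
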